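\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RLM}{\operatorname{RLM}}
\newcommand{\GM}{\operatorname{GM}}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\States}{\mathsf{States}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\title{The Evaluation Criterion for Krohn--Rhodes Complexity 1:\\
a Counterexample, and a Short Proof in a Special Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margolis, Rhodes and Schilling state their theorem on complexity 1 in two forms. The first says that a computable aperiodic automaton decides complexity 1. The second says that the lower bound of Henckell, Rhodes and Steinberg is exact at this level. We show that the second form is false, by constructing a monoid of complexity 2 that the lower bound does not detect. Under an additional decidable hypothesis we give a short proof of both forms, without profinite or Burnside semigroups. The first form without this hypothesis is neither proved nor refuted here.
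\end{abstract}

\section{Introduction}

We show that the criterion for Krohn--Rhodes complexity 1 stated by Margolis, Rhodes and Schilling \cite{MRS1} is false in general, and we give a short proof of it for a decidable class of semigroups. Semigroups other than free ones are finite, and functions act on the right. Our reference for background is \cite[Chapter 4]{RS}.

A semigroup is \emph{aperiodic} if it has no non-trivial subgroup, and $S$ \emph{divides} $T$ if some subsemigroup of $T$ maps onto $S$. Krohn and Rhodes \cite{KR65} showed that every semigroup $S$ divides an iterated wreath product of groups and aperiodic semigroups. The smallest possible number of group factors is the \emph{complexity} $Sc$ \cite{KR68}.

Deciding whether $Sc=1$ reduces to the case of a group mapping semigroup $S$ with $\RLM(S)c\leqslant 1$. For such $S$ the main theorem of \cite{MRS1} is given in the following two forms. The terms are defined in Section~\ref{tools}.
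\begin{itemize}
\item[(A)] \cite[Theorem 1.5]{MRS1} One can compute from $S$ an aperiodic automaton that carries a flow if and only if $Sc=1$.
\item[(B)] \cite[Theorem 5.1]{MRS1} $Sc=1$ if and only if every element of $\States$ is a cross-section.
\end{itemize}
In \cite{MRS1}, (B) is offered as a restatement of (A). However, (A) says only that the condition $Sc=1$ is decidable (Remark~\ref{AB}), while (B) also names the algorithm. Our results are the following.

\begin{theorem}\label{counter}
Statement {\rm(B)} is false. There is a group mapping monoid $S$ with $\RLM(S)c=1$ and $Sc=2$ such that, for every choice of generators, every element of $\States$ is a cross-section.
\end{theorem}

Call $S$ \emph{rigid} if, whenever $l\leqslant l'$ in $\States$, the partition of $l$ is the restriction of the partition of $l'$. Since $\States$ is a computable finite set, rigidity is decidable.

\begin{theorem}\label{rigid}
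Let $S$ be a rigid group mapping semigroup with $\RLM(S)c\leqslant1$. One can compute an aperiodic automaton $\mathcal A$ such that the following are equivalent:
\begin{enumerate}
\item $Sc=1$;
\item every element of $\States$ is a cross-section;
\item $\mathcal A$ carries a flow.
\end{enumerate}
\end{theorem}

These results fall short of a new proof of the main theorem of \cite{MRS1} at full strength. In the form (B) no proof exists. In the form (A) we prove it only for rigid semigroups, and Theorem~\ref{counter} does not refute it. In particular, \emph{this paper does not prove that complexity 1 is decidable for all finite semigroups}. The proof in \cite{MRS1} is described there as establishing (B), and \cite{MRS2} builds on it, so both arguments need to be re-examined.

Sections~\ref{bounds} and~\ref{tools} contain the background, and Section~\ref{outline} outlines the proofs and their sources. Theorem~\ref{rigid} is proved in Section~\ref{positive} and Theorem~\ref{counter} in Section~\ref{negative}.

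\section{Upper and Lower Bounds to Complexity}\label{bounds}

\subsection{Upper Bounds}

Complexity does not increase under division. We use two further classical facts, for which see \cite[Chapter 4]{RS}.

\begin{theorem}\label{upper}\mbox{}
\begin{enumerate}
\item {\rm(Tilson)} The monoid of all partial bijections of a finite set has complexity at most~$1$.
\item {\rm(The Fundamental Lemma of Complexity \cite{Rh68})} If a surjective morphism $S\to T$ is injective on subgroups, then $Sc=Tc$.
\end{enumerate}
\end{theorem}

\subsection{Lower Bounds}

Rhodes and Tilson \cite{RT} obtained a computable lower bound from chains of type I and type II subsemigroups, and Rhodes \cite{Rh77} showed that it is not always attained. Henckell, Rhodes and Steinberg \cite{HRS} gave a stronger computable bound in terms of flows, and left open whether it is exact. Its first level is the ``only if'' half of (B). That half is correct, and we recall its proof in Corollary~\ref{lower}.

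\section{Tools Used in the Proofs}\label{tools}

\subsection{Group Mapping Semigroups}

A semigroup $S$ is \emph{group mapping} ($\GM$) if it acts faithfully on both sides of a regular $0$-minimal ideal $M^0(G,A,B,C)$ with $G$ non-trivial. A non-zero $\mathcal R$-class of this ideal is identified with $G\times B$, and $S$ acts faithfully on it by partial functions that commute with the left action of $G$. The induced semigroup of partial functions on $B$ is $\RLM(S)$. Since $S$ embeds in $G\wr(B,\RLM(S))$, we have
\begin{equation}\label{rlm}
Sc\leqslant 1+\RLM(S)c.
\end{equation}
In the rest of this section, $S$ is $\GM$ and $X$ is a generating set.

\subsection{The Set-Partition Lattice and Flows}

Let $L$ be the lattice of pairs $(Y,\Pi)$, where $Y\subseteq G\times B$ and $\Pi$ is an equivalence relation on $Y$, ordered by inclusion in both coordinates. A \emph{point} is an element with $|Y|=1$. A \emph{cross-section} is an element in which no class contains both $(g,b)$ and $(h,b)$ with $g\neq h$. Everything below a cross-section is a cross-section.

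For $s\in S$, let $f_s$ be the binary relation on $L$ consisting of the pairs $((Y,\Pi),(Z,\Theta))$ such that $Ys\subseteq Z$ and
\begin{equation}\label{free}
r\mathrel{\Pi}r'\iff rs\mathrel{\Theta}r's\qquad\text{for all $r,r'\in Y$ on which $s$ is defined.}
\end{equation}
Clearly $f_sf_t\subseteq f_{st}$.

Our automata are finite, deterministic and complete. A partial automaton is completed by a sink, to which a flow assigns the empty set. An automaton is \emph{aperiodic} if its transition monoid is.

\begin{definition}
A \emph{flow} on an $X$-automaton with state set $Q$ is a map $F\colon Q\to L$ such that $(qF,(qx)F)\in f_x$ for all $q\in Q$ and $x\in X$, every $qF$ is a cross-section, and every point lies below some $qF$.
\end{definition}

\begin{theorem}[The Presentation Lemma \cite{AHNR}, in the form of {\cite[Section 3]{HRS}}]\label{PL}
Suppose that $\RLM(S)c\leqslant1$. Then $Sc=1$ if and only if some aperiodic $X$-automaton carries a flow.
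\end{theorem}

The same statement holds for flows whose values are $G$-invariant, that is, flows to the Rhodes lattice \cite[Section 4]{MR1}.

\begin{remark}\label{AB}
One can check whether a given automaton carries a flow, so (A) implies that $Sc=1$ is decidable. Conversely, given a decision procedure, one searches for an aperiodic automaton with a flow if the answer is yes, and outputs the one-state automaton if it is no.
\end{remark}

\subsection{The 0-Flow Monoid and the Evaluation Transformation Semigroup}\label{eval}

For a relation $f$ on a finite set, let $f^\omega$ be its idempotent power, and put
\[
\overleftarrow f=\{(l,l)\mid l\in\operatorname{Dom}f\},\qquad
f^*=\{(l,l)\mid (l,l)\in f\},\qquad
f^{\omega+*}=f^\omega f^*.
\]
The \emph{$0$-flow monoid} $M_0(L)$ is the smallest monoid of relations on $L$ that contains $f_x$ for $x\in X$ and is closed under $f\mapsto\overleftarrow f$ and $f\mapsto f^{\omega+*}$.

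We recall the following from \cite[Sections 2, 4 and 5]{HRS}. Every $f\in M_0(L)$ is closed under meets in $L\times L$. So for each $l\in L$ there is a least pair $(l_1,l_2)\in f$ with $l\leqslant l_1$, and one sets $l\overrightarrow f=l_2$. Let $LV$ be the intersection of the domains of all members of $M_0(L)$. It contains the points, and the identity relation $V$ on $LV$ belongs to $M_0(L)$. If $f\in VM_0(L)V$ and $l\in LV$, then $l\overrightarrow f$ lies in $LV$ and is the least $l'$ with $(l,l')\in f$. This defines an action of $VM_0(L)V$ on $LV$ by order preserving maps.

The set $\States$ is the closure of the set of points under this action, and $\Eval(L)$ is the monoid of maps induced on $\States$. Both are computable.

A relation $f$ is \emph{total on $K$} if for every $k\in K$ there is $k'\in K$ with $(k,k')\in f$.

\begin{lemma}\label{total}
Let $K$ be a set of cross-sections such that every point lies below a member of $K$ and every $f\in M_0(L)$ is total on $K$. Then every element of $\States$ is a cross-section.
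\end{lemma}

\begin{proof}
If $l\leqslant k$ and $(k,k')\in f$, then $l\overrightarrow f\leqslant k'$. By induction, every element of $\States$ lies below a member of $K$.
\end{proof}

\begin{corollary}[\cite{HRS}]\label{lower}
If an aperiodic automaton carries a flow $F$, then every element of $\States$ is a cross-section.
\end{corollary}

\begin{proof}
For each $f\in M_0(L)$ there is a word $w$ with $(qF,(qw)F)\in f$ for all $q$. Indeed, letters serve for the $f_x$, products for products, and the empty word for the identity and for $\overleftarrow f$. If $w$ serves for $f$, then by aperiodicity a suitable high power of $w$ serves for $f^{\omega+*}$. Apply Lemma~\ref{total} to $K=QF$.
\end{proof}

\section{Outline of the Proofs}\label{outline}

For Theorem~\ref{rigid} we build an aperiodic automaton labelled by $\States$ in which each label is at least as large as the forward image of the preceding one. This can be done for every $S$. Enlarging a label may merge classes and so violate \eqref{free}, and rigidity is what prevents this. The construction is a version of Henckell's theorem on aperiodic pointlike sets \cite{Hen}. The induction is that of Wilke \cite{Wil}, as applied to pointlike sets by Place and Zeitoun \cite{PZ} and van Gool and Steinberg \cite{GS}, and to ordered monoids by Colcombet, van Gool and Morvan \cite{CGM}.

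For Theorem~\ref{counter} we encode a betting game in the subgroups of an abelian group. At each step a flow bets on which of two letters comes next. It survives one wrong bet, but not two in a row. The proof has three parts.
\begin{enumerate}
\item We build a monoid in which an aperiodic flow must, for every sequence of letters, survive from some starting state.
\item An automaton has finitely many states, so a single sequence defeats them all, one after another. Hence there is no aperiodic flow.
\item In an element of $M_0(L)$ the bets can be placed with the letters known in advance. The operation $\omega+*$ forces at most an isolated wrong bet, so $\States$ contains only cross-sections.
\end{enumerate}
Defeating finitely many runs in turn is a standard argument for population games and explorable automata \cite{BDGGG,HIK}. Building a $\GM$ semigroup from partial bijections and maps of rank one follows the examples of Margolis and Rhodes \cite{MR2}. The computation of $\RLM(S)c$ is the one used for the example BIRIP in \cite{MRS1}.

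\section{The Criterion for Rigid Semigroups}\label{positive}

\subsection{Aperiodic upper approximations in ordered semigroups}

Let $T$ be a semigroup with a partial order compatible with multiplication. We say that $T$ \emph{has loops} if for every $t\in T$ there is $u\in T$ with
\[
t^\omega\leqslant u=ut .
\]
Replacing $u$ by $t^\omega u$, we may assume that $u\in tT\cap Tt$. Hence every one-sided ideal of $T$ also has loops. Let $T^I$ be $T$ with a new identity $I$, comparable only to itself.

A function $\phi$ on $X^*$ is \emph{aperiodic} if $w\phi$ is determined by the state that some fixed aperiodic automaton reaches on $w$. By minimization, a function computed by a finite automaton is aperiodic provided that, for some $n$, we have $(yz^ny')\phi=(yz^{n+1}y')\phi$ for all words $y,z,y'$.

\begin{lemma}\label{approx}
Suppose that $T$ has loops, and let $\alpha\colon X\to T$ be a map from a finite non-empty set. One can construct an aperiodic function $\phi\colon X^*\to T^I$ that sends the empty word to $I$ and satisfies
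\begin{equation}\label{ineq}
(w\phi)(x\alpha)\leqslant(wx)\phi\qquad(w\in X^*,\ x\in X).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $(|T|,|X|)$, ordered lexicographically. Note that \eqref{ineq} forces non-empty words to have values in $T$.

\emph{Case 1: $X=\{c\}$.} Put $s=c\alpha$. Choose $n\geqslant 1$ with $s^n=s^\omega$, and $u\in sT\cap Ts$ with $s^\omega\leqslant u=us$. Set $c^i\phi=s^i$ for $i<n$ and $c^i\phi=u$ for $i\geqslant n$. The values on non-empty words lie in $sT^I\cap T^Is$.

\emph{Case 2: $sT=T=Ts$ for all $s\in X\alpha$.} Multiplication by such an $s$ on either side permutes $T$, so $s^\omega$ is an identity $1$ of $T$. Let $m$ be maximal among the elements of $T$ above $1$. For $s\in X\alpha$ choose $u$ with $1\leqslant u=us$. Then $mu\geqslant m$, so $mu=m$. Hence $ms=m$, and $s\leqslant ms=m$. Send every non-empty word to $m$.

\emph{Case 3: $|X|\geqslant2$, and for some $c\in X$ the element $s=c\alpha$ has $sT\neq T$ or $Ts\neq T$.} If $sT\neq T$, put $T'=sT$, $X_1=\{c\}$ and $X_2=X\setminus\{c\}$. Otherwise put $T'=Ts$, $X_1=X\setminus\{c\}$ and $X_2=\{c\}$. By induction we have functions $\phi_1$ on $X_1^*$ and $\phi_2$ on $X_2^*$, where for the alphabet $\{c\}$ we use the function from Case~1. We also have a function $\phi'$ for the semigroup $T'$, with alphabet $T'$ and the identity map.

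Every word has a unique factorization
\[
w=v_0\,u_1v_1\cdots u_kv_k\qquad(k\geqslant0,\ u_i\in X_1^+,\ v_i\in X_2^*)
\]
with $v_i$ non-empty for $0<i<k$. Put $t_i=(u_i\phi_1)(v_i\phi_2)$. If $i\geqslant1$ and $v_i$ is non-empty, then $t_i\in T'$. Define $w\phi=v_0\phi_2$ if $k=0$, and otherwise
\[
w\phi=(v_0\phi_2)\cdot(t_1,\dots,t_{k-1})\phi'\cdot t_k .
\]
If appending $x$ extends the last run of letters, or starts $u_1$ or $v_k$, then \eqref{ineq} follows from the inequality for $\phi_1$ or $\phi_2$. Otherwise $x$ starts $u_{k+1}$, and
\[
(t_1,\dots,t_{k-1})\phi'\cdot t_k\cdot x\alpha\leqslant(t_1,\dots,t_k)\phi'\cdot x\phi_1 .
\]

A finite automaton computes $\phi$ by running the automata for $\phi_1$, $\phi_2$ and $\phi'$. Compare $yz^ny'$ with $yz^{n+1}y'$ for large $n$. If $z$ uses only one of $X_1$ and $X_2$, then $z^n$ lies inside a single $u_i$ or $v_i$, and no value changes. If $z$ uses both, the extra $z$ adds one more copy of a factor that is already repeated at least $n-3$ times in succession in $(t_1,\dots,t_{k-1})$. This does not change the value of $\phi'$. So $\phi$ is aperiodic.
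\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

Order $T=\Eval(L)$ pointwise. Its elements preserve order, so this order is compatible with multiplication.

We check that $T$ has loops. Let $t$ be induced by $f\in VM_0(L)V$, and let $u_0$ be induced by $f^{\omega+*}$. Since $f^{\omega+*}\subseteq f^\omega$, we have $t^\omega\leqslant u_0$. Since $(lu_0,lu_0)\in f$ for every $l\in\States$, we have $u_0t\leqslant u_0$. The chain $u_0\geqslant u_0t\geqslant u_0t^2\geqslant\cdots$ therefore stabilizes, at $u=u_0t^\omega$. Then $t^\omega\leqslant u=ut$.

Let $x\alpha\in T$ be induced by $Vf_xV$, and take $\phi$ from Lemma~\ref{approx}. Let $\mathcal A$ consist of one copy, for each point $p$, of an aperiodic automaton computing $\phi$, with all states reachable. In the copy for $p$, label the state reached on $w$ by $p(w\phi)\in\States$. The automaton $\mathcal A$ is aperiodic, and every point is a label.

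Consider an $x$-edge from a state labelled $l$ to a state labelled $l'$, and put $m=l(x\alpha)\in\States$. Then $(l,m)\in f_x$, and $m\leqslant l'$ by \eqref{ineq}. By rigidity the partition of $m$ is the restriction of that of $l'$, so $(l,l')\in f_x$. Thus (2) implies (3). Theorem~\ref{PL} shows that (3) implies (1), and with Corollary~\ref{lower} it shows that (1) implies (2). \qed

\section{A Monoid for Which the Criterion Fails}\label{negative}

\subsection{An abelian group and five of its subgroups}

Let $W=\Z_4\times\Z_2\times\Z_3\times\Z_3$, written additively, and put
\[
u_1=(1,0,0,0),\quad u_2=(1,1,0,0),\quad v_1=(0,0,1,0),\quad v_2=(0,0,0,1),
\]
\[
u=2u_1=2u_2,\qquad v=u_2-u_1,\qquad z=-v_1-v_2 .
\]
Throughout, $j\in\{1,2\}$ and $\bar\jmath=3-j$. Every subgroup $N$ of $W$ has the following properties.
\begin{itemize}
\item[(W1)] If $z\notin N$, then $v_j\notin N$ for some $j$.
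\item[(W2)] If $v\notin N$, then $u_j\notin N$ for some $j$.
\item[(W3)] If $u\notin N$, then $u_1\notin N$ and $u_2\notin N$.
\end{itemize}

Put $H_j=\langle u_j,v_j\rangle$ and $J_j=\langle u_1,u_2,v_j\rangle$. Both are bets on the letter $j$. A quadruple of elements of $W$ has \emph{type $k$} modulo $N$ if its first $k+1$ entries lie in $N$ and the others lie in distinct cosets different from $N$. We need the following types.
\begin{equation}\label{types}
\begin{array}{c|ccc}
N&(0,u,v,z)&(0,u_j,v_j,z)&(0,u_{\bar\jmath},v_{\bar\jmath},z)\\ \hline
0&0&0&0\\
H_j&1&2&0\\
J_j&2&2&1
\end{array}
\end{equation}
To verify the table, note that $W/H_j\cong\Z_2\times\Z_3$, with
\[
u,u_j,v_j\mapsto(0,0),\qquad v,u_{\bar\jmath}\mapsto(1,0),\qquad v_{\bar\jmath}\mapsto(0,1),\qquad z\mapsto(0,2),
\]
and that $W/J_j$ is obtained by forgetting the first coordinate.

\subsection{The monoid}

Let $G=\{1,-1\}$, $D=W\times\Z_2\times\Z_2$ and $B=D\cup\{\beta_0,\beta_1\}$. For $(w,i,\sigma)\in D$ we call $i$ the \emph{phase} and $\sigma$ the \emph{sheet}. We write $b$ for $(1,b)$ and $-b$ for $(-1,b)$. Put
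\[
C_1=\{(0,0,0),(0,0,1)\},\qquad C_2=\{(z,0,0),(0,0,1)\}.
\]
Let $X$ be the following set of partial functions on $G\times B$. Each commutes with the action of $G$, and is undefined where no value is given.
\begin{itemize}
\item For $w\in W$, the map $t_w$ sends $(w',i,\sigma)$ to $(w'+w,i,\sigma)$ and fixes $\beta_0$ and $\beta_1$.
\item For $i\in\Z_2$ and $j\in\{1,2\}$, the map $x_{i,j}$ acts on each sheet $\sigma$ by
\begin{align*}
(0,i,\sigma)&\mapsto(0,i+1,\sigma),&(u_j,i,\sigma)&\mapsto(u,i+1,\sigma),\\
(v_j,i,\sigma)&\mapsto(v,i+1,\sigma),&(z,i,\sigma)&\mapsto(z,i+1,\sigma).
\end{align*}
\item The map $y$ sends $(0,i,\sigma)$ to $(0,i,\sigma+1)$ and $(u,i,\sigma)$ to $(z,i,\sigma+1)$, for all $i$ and $\sigma$.
\item The map $\rho$ sends $\beta_0$ to $\beta_1$ and $\beta_1$ to $-\beta_0$.
\item The map $\iota$ sends $\beta_0$ to $(0,0,0)$ and $\beta_1$ to $(z,0,0)$.
\item For $g\in G$, $b\in B$, and $C$ equal to $C_1$, $C_2$ or a one-element subset of $B$, the map $m_{C,g,b}$ sends every element of $C$ to $(g,b)$.
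\end{itemize}
Let $S$ be the monoid generated by $X$.

\begin{lemma}\label{isGM}
The monoid $S$ is $\GM$, its distinguished action is the given action on $G\times B$, and $\RLM(S)c=1$.
\end{lemma}

\begin{proof}
The elements whose image lies in a single set $G\times\{b\}$ form an ideal $I$, which includes the empty map $0$. Multiplying any non-zero element of $S$ on both sides by maps $m_{\{c\},g,b}$ yields every map of this form. Every $s\in I$ equals $s\,m_{\{b\},1,b}$ for some $b$. So $I$ is the unique $0$-minimal ideal, and it is regular because it contains non-zero idempotents.

For fixed $c$, the maps $m_{\{c\},g,b}$ form an $\mathcal R$-class with maximal subgroup $G$. On it $S$ acts as it does on $G\times B$, hence faithfully. If $s\neq s'$, then $s\,m_{\{b\},1,b}\neq s'm_{\{b\},1,b}$ for some $b$, so the left action on $I$ is faithful as well.

Each generator acts on $B$ either injectively or with rank one. Hence every element of $\RLM(S)$ is a partial bijection or lies in the aperiodic ideal $I'$ of maps of rank at most one. The submonoid of partial bijections therefore maps onto $\RLM(S)/I'$. Theorem~\ref{upper} gives $\RLM(S)c\leqslant1$. Equality holds because $\RLM(S)$ contains the group $W$.
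\end{proof}

\subsection{There is no aperiodic flow}

\begin{proposition}\label{noflow}
No aperiodic $X$-automaton carries a flow.
\end{proposition}

\begin{proof}
Suppose that $F$ is a flow on an aperiodic automaton with state set $Q$, and write $qF=(Y_q,\sim_q)$. For every word $s$ we have $(qF,(qs)F)\in f_s$, so $Y_qs\subseteq Y_{qs}$ and \eqref{free} applies. Fix $n\geqslant1$ such that $qs^n=qs^{n+1}$ for all states $q$ and words $s$.

\emph{Step 1: subgroups.} The letters $t_w$ generate an aperiodic monoid of transformations of $Q$. Let $e$ be a word in these letters that represents an element of its minimal ideal. That ideal is a rectangular band, so $qet_we=qe$ for all $q$ and $w$. Replacing $e$ by $e^{|W|}$, we may assume that $e$ represents the identity of $S$.

A \emph{position} is a triple $(q,i,\sigma)$ with $q\in Qe$ and $(0,i,\sigma)\in Y_q$. The word $t_we$ fixes such a $q$, and acts on $W\times\{i\}\times\{\sigma\}$ as translation by $w$. Hence $Y_q$ contains this copy of $W$, and $\sim_q$ is translation invariant on it. Its classes there are therefore the cosets of a subgroup $N$, which we call the subgroup of the position.

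\emph{Step 2: moves.} From a position $(q,i,\sigma)$ with subgroup $N$, the word $x_{i,j}e$ leads to the position $(qx_{i,j}e,i+1,\sigma)$. By \eqref{free}, the subgroup $N'$ of the new position satisfies
\[
u\in N'\iff u_j\in N,\qquad v\in N'\iff v_j\in N,\qquad z\in N'\iff z\in N .
\]
Call this an \emph{$x$-move}. Similarly, $ye$ leads to the position $(qye,i,\sigma+1)$, whose subgroup contains $z$ if and only if $u\in N$.

Call a position \emph{low} if $z\notin N$, and \emph{lost} if $u\notin N$. We have the following.
\begin{enumerate}
\item[(a)] An $x$-move takes low positions to low positions. By (W3), it takes lost positions to lost positions.
\item[(b)] From any low position, two suitable $x$-moves lead to a lost position. By (W1) the first can be chosen to remove $v$ from the subgroup, and by (W2) the second can then be chosen to remove $u$.
\item[(c)] The word $ye$ takes lost positions to low positions.
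\end{enumerate}

\emph{Step 3: one word for all positions.} List the low positions of phase $0$ as $\pi_1,\dots,\pi_r$. We choose words $d_1,\dots,d_r$ of the form $x_{0,j}e\,x_{1,j'}e$ in turn. By (a), the word $d_1\cdots d_{k-1}$ takes $\pi_k$ to a low position of phase $0$. By (b), we can choose $d_k$ to take that position to a lost one, and by (a) it stays lost under the later words. By (c), the word
\[
d=d_1\cdots d_r\,ye
\]
takes every low position of phase $0$ to a low position of phase $0$ on the other sheet.

\emph{Step 4: a low position exists.} Some $Y_q$ contains $\beta_0$. The state $q'=q\rho^{4n}$ is fixed by $\rho$, and $Y_{q'}$ contains $\beta_0$, hence also $\beta_1$ and $-\beta_0$. If $\beta_0\sim_{q'}\beta_1$, then applying $\rho$ gives $\beta_1\sim_{q'}-\beta_0$. This is impossible, since $q'F$ is a cross-section. So $\beta_0\not\sim_{q'}\beta_1$, and $(q'\iota e,0,0)$ is a low position.

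\emph{Step 5: the contradiction.} Applying $d^{2n}$ to this position gives a low position $(p,0,0)$ with $pd=p$. Applying $d$ once more shows that $(p,0,1)$ is a position. Thus $Y_p$ contains both $C_1$ and $C_2$. The letter $m_{C_k,1,\beta_0}$ identifies the two elements of $C_k$, so \eqref{free} gives
\[
(0,0,0)\sim_p(0,0,1)\sim_p(z,0,0).
\]
Hence $(p,0,0)$ is not low, a contradiction.
\end{proof}

\subsection{Every element of $\States$ is a cross-section}

We define a set $K\subseteq L$ with 21 elements. The element $\Omega$ has underlying set $G\times B$. Its classes are $\{1\}\times D$, $\{-1\}\times D$, and the four singletons in $G\times\{\beta_0,\beta_1\}$. For $N\in\{0,H_1,H_2,J_1,J_2\}$ and $i,\sigma\in\Z_2$, the element $[N;i,\sigma]$ has underlying set $G\times W\times\{i\}\times\{\sigma\}$. Its classes are the sets $\{g\}\times(w+N)\times\{i\}\times\{\sigma\}$, and we say that it has phase $i$. All members of $K$ are $G$-invariant cross-sections, and every point lies below $\Omega$.

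We use the following relations on $K$. In the lists of transitions, each subgroup on the left of an arrow is related to each subgroup on its right.
\begin{itemize}
\item For $k\in K$, the \emph{constant} $\overline k$ is $K\times\{k\}$.
\item $R_{i,j}$ relates $\Omega$ and all elements of phase $i+1$ to $\Omega$. It relates $[N;i,\sigma]$ to $[N';i+1,\sigma]$ for the transitions $N\to N'$ given by
\[
0,H_{\bar\jmath}\to0,\qquad H_j,J_j\to J_1,J_2,\qquad J_{\bar\jmath}\to H_1,H_2 .
\]
\item $E_{i,j}$ relates $\Omega$ and all elements of phase $i+1$ to $\Omega$. It relates $[N;i,\sigma]$ to $[N';i,\sigma]$ for the transitions
\begin{equation}\label{Etrans}
0,H_{\bar\jmath}\to0,\qquad H_j,J_1,J_2\to J_1,J_2 .
\end{equation}
\item $R_y$ relates $[0;i,\sigma]$ to $[J_1;i,\sigma+1]$, and all other elements of $K$ to $\Omega$.
\end{itemize}
Let $\M$ be the monoid of relations on $K$ that they generate. Each generator is total on $K$, and so is every member of $\M$.

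\begin{lemma}\label{letters}
For every $s\in S$, the relation $f_s$ contains a member of $\M$.
\end{lemma}

\begin{proof}
Since $f_sf_t\subseteq f_{st}$, it is enough to treat $s\in X$. Note that if $s$ is nowhere defined on the underlying set of $k$, then $(k,k')\in f_s$ for every $k'$. This covers the cases not mentioned below.

Translations preserve every member of $K$, so $f_{t_w}$ contains the identity of $\M$.

The maps $x_{i,j}$ and $y$ go from $G\times D$ to $G\times D$ and preserve signs, so $(\Omega,\Omega)$ lies in $f_{x_{i,j}}$ and in $f_y$. For each transition $N\to N'$ of $R_{i,j}$, table \eqref{types} shows that the type of $(0,u_j,v_j,z)$ modulo $N$ equals the type of $(0,u,v,z)$ modulo $N'$. This is condition \eqref{free}, so $R_{i,j}\subseteq f_{x_{i,j}}$. Each of the four non-zero subgroups contains $u$, while $u\neq0$ and $z\notin J_1$. So $R_y\subseteq f_y$.

The maps $\rho$ and $\iota$ are injective, and their domain consists of the singleton classes of $\Omega$. Hence $\overline\Omega\subseteq f_\rho$ and $\overline{[0;0,0]}\subseteq f_\iota$.

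Finally, consider $m=m_{C,g,b}$. In any member of $K$, two elements of $G\times C$ that are both present are equivalent exactly when they have the same sign. Here we use that $[N;i,\sigma]$ meets only one sheet, while the two elements of $C_1$, and of $C_2$, lie on different sheets. The images under $m$ are equivalent in $\Omega$ under the same condition. So $\overline\Omega\subseteq f_m$.
\end{proof}

Call the relations $R_{i,j}$ and $E_{i,j}$ \emph{steps}. Both start in phase $i$; the first ends in phase $i+1$ and the second in phase $i$. A non-empty product of steps is \emph{coherent} if each factor starts in the phase in which the preceding one ends. An incoherent product equals $\overline\Omega$.

\begin{lemma}\label{coherent}
Let $h$ be a coherent product of steps with first factor $R_{i,j}$ or $E_{i,j}$, ending in phase $i'$. Suppose that $h$ is not the single factor $R_{i,j}$. Then $h$ relates $[N;i,\sigma]$ to $[N';i',\sigma]$ for every transition $N\to N'$ in \eqref{Etrans}.
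\end{lemma}

\begin{proof}
This is clear for the single factor $E_{i,j}$, so assume that there are at least two factors. The first takes $0$ and $H_{\bar\jmath}$ to $0$, and the others keep $0$ fixed.

Call $H_k$ and $J_k$ \emph{ready} for a step whose second index is $k$. A step takes a subgroup that is ready for it to both $J_1$ and $J_2$. The first factor takes each of $H_j,J_1,J_2$ either to both $H_1$ and $H_2$ or to both $J_1$ and $J_2$, and hence to a subgroup ready for the second factor. From then on we can always pass to a subgroup ready for the next factor, and finish at either $J_1$ or $J_2$.
\end{proof}

\begin{lemma}\label{loops}
For every $f\in\M$, the relation $f^{\omega+*}$ contains a member of $\M$.
\end{lemma}

\begin{proof}
We first observe that if $(k,k)\in f$ and some power of $f$ contains $\overline k$, then $f^{\omega+*}\supseteq\overline k$. Indeed, $f$ is total, so all higher powers of $f$ contain $\overline k$ as well.

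Write $f$ as a product of generators. The empty product is clear. If a constant occurs, then by totality $f$ itself contains a constant $\overline k$, and the observation applies. So assume that no constant occurs. Then $(\Omega,\Omega)\in f$.

Suppose that $f$ is a product of steps. If $f^2$ is incoherent, then $f^2=\overline\Omega$ and the observation applies. Otherwise $f$ is coherent and ends in its starting phase, so it is not a single $R_{i,j}$. Lemma~\ref{coherent} gives $f\supseteq E_{i,j}$ for some $i,j$. Every element in the range of $E_{i,j}$ is related to itself by $E_{i,j}$. Hence $f^\omega f^*\supseteq E_{i,j}$.

In the remaining case $R_y$ occurs in $f$. Then $f^2$ has a factor $R_yhR_y$, where $h$ is a possibly empty product of steps. The first $R_y$ takes every member of $K$ to $\Omega$ or to some $[J_1;i,\sigma]$. The relation $h$ relates each of these to $\Omega$ or to some $[N;i',\sigma]$ with $N\neq0$. This is immediate if $h$ is empty, a single step, incoherent, or starts in the other phase, and it follows from Lemma~\ref{coherent} otherwise. The second $R_y$ then leads to $\Omega$. Thus $f^2\supseteq\overline\Omega$, and the observation applies.
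\end{proof}

\subsection{Completion of the proof of Theorem \ref{counter}}

By Lemma~\ref{isGM}, the monoid $S$ is $\GM$ and $\RLM(S)c=1$. By Proposition~\ref{noflow} and Theorem~\ref{PL}, we have $Sc\neq1$. Since $S$ is not aperiodic, \eqref{rlm} gives $Sc=2$.

Consider the set of relations on $L$ that contain a member of $\M$. It contains the identity and is closed under products. By Lemma~\ref{letters} it contains $f_s$ for every $s\in S$. It is closed under $f\mapsto\overleftarrow f$, because $\overleftarrow f$ contains the identity on $K$ whenever $f$ is total on $K$. It is closed under $f\mapsto f^{\omega+*}$ by Lemma~\ref{loops}, because $h\subseteq f$ implies $h^{\omega+*}\subseteq f^{\omega+*}$.

Therefore, whichever generating set is used to define $M_0(L)$, every member of $M_0(L)$ contains a member of $\M$ and so is total on $K$. By Lemma~\ref{total}, every element of $\States$ is a cross-section. \qed

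\begin{thebibliography}{99}
\bibitem{AHNR} B. Austin, K. Henckell, C. Nehaniv and J. Rhodes, Subsemigroups and complexity via the presentation lemma, \emph{J. Pure Appl. Algebra} 101 (1995).
\bibitem{BDGGG} N. Bertrand, M. Dewaskar, B. Genest, H. Gimbert and A. A. Godbole, Controlling a population, arXiv:1807.00893.
\bibitem{CGM} T. Colcombet, S. van Gool and R. Morvan, First-order separation over countable ordinals, \emph{FoSSaCS} 2022.
\bibitem{GS} S. van Gool and B. Steinberg, Merge decompositions, two-sided Krohn--Rhodes, and aperiodic pointlikes, \emph{Canad. Math. Bull.} 62 (2019).
\bibitem{HIK} E. Hazard, O. Idir and D. Kuperberg, Explorable parity automata, arXiv:2410.23187.
\bibitem{Hen} K. Henckell, Pointlike sets: the finest aperiodic cover of a finite semigroup, \emph{J. Pure Appl. Algebra} 55 (1988).
\bibitem{HRS} K. Henckell, J. Rhodes and B. Steinberg, An effective lower bound for group complexity of finite semigroups and automata, \emph{Trans. Amer. Math. Soc.} 364 (2012); arXiv:0812.3499.
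\bibitem{KR65} K. Krohn and J. Rhodes, Algebraic theory of machines I, \emph{Trans. Amer. Math. Soc.} 116 (1965).
\bibitem{KR68} K. Krohn and J. Rhodes, Complexity of finite semigroups, \emph{Ann. of Math.} 88 (1968).
\bibitem{MR1} S. Margolis and J. Rhodes, Aperiodic flows on finite semigroups: foundations and first examples, arXiv:2410.06668.
\bibitem{MR2} S. Margolis and J. Rhodes, Master list of examples in complexity theory of finite semigroup theory, arXiv:2501.18300.
\bibitem{MRS1} S. Margolis, J. Rhodes and A. Schilling, Decidability of Krohn--Rhodes complexity 1 for finite semigroups and automata, arXiv:2110.10373.
\bibitem{MRS2} S. Margolis, J. Rhodes and A. Schilling, Decidability of Krohn--Rhodes complexity for all finite semigroups and automata, arXiv:2406.18477.
\bibitem{PZ} T. Place and M. Zeitoun, Separating regular languages with first-order logic, \emph{Log. Methods Comput. Sci.} 12 (2016).
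\bibitem{Rh68} J. Rhodes, The fundamental lemma of complexity for arbitrary finite semigroups, \emph{Bull. Amer. Math. Soc.} 74 (1968).
\bibitem{Rh77} J. Rhodes, Kernel systems: a global study of homomorphisms on finite semigroups, \emph{J. Algebra} 49 (1977).
\bibitem{RS} J. Rhodes and B. Steinberg, \emph{The $q$-theory of Finite Semigroups}, Springer, 2009.
\bibitem{RT} J. Rhodes and B. Tilson, Improved lower bounds for the complexity of finite semigroups, \emph{J. Pure Appl. Algebra} 2 (1972).
\bibitem{Wil} T. Wilke, Classifying discrete temporal properties, \emph{STACS} 1999.
\end{thebibliography}

\end{document}
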